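\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Stability of $\delta'$ Wannier ladders and driven rings\\
without KAM iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constant force drives an electron through a periodic potential and a
periodic array of $\delta'$ interactions. For weakly coupled cells, Asch,
Duclos and Exner proved that the spectrum is pure point when the Bloch
frequency is resonant or belongs to a large set produced by a KAM
algorithm. In the latter case they also bounded the energy of the
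associated driven ring. We give a short direct proof of these results.
It needs neither weak coupling nor smoothness of the potential, and its
set of non-resonant frequencies has full measure.
\end{abstract}

\section{Introduction}

This paper concerns an electron in a one dimensional crystal with growing
gaps, accelerated by a constant force $F$. The system can be described by
the Stark--Wannier operator
\[
H_S=-\partial_x^2+V(x)+Fx\qquad\text{on }L^2(\bR),
\]
or by a ring of length $L$ enclosing a flux that grows linearly in time,
\[
H_R(t)=(-i\partial_x-Ft)^2+V(x)\qquad\text{on }L^2(\bR/L\bZ).
\]
Here $V$ consists of an $L$ periodic potential $W$ and of $\delta'$
interactions of strength $1/g$ at the points of $L\bZ$. The Bloch
frequency is $\omega=FL$. Two forms of stability are of interest: pure
point spectrum, and the stronger property that the energy on the ring
stays bounded.

Ao \cite{Ao} predicted that growing gaps localize the electron. For the
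$\delta'$ array, absolutely continuous spectrum was excluded in
\cite{AEL,Ex}. Asch, Duclos and Exner \cite{ADE} then proved, for
differentiable $W$ and small $g$, that the spectrum is pure point in two
cases. In the first, $\omega$ lies in a given compact interval and avoids
a set of measure $O(\sqrt g)$; here they also obtained a smooth Floquet
decomposition and bounded energy. In the second, $\omega$ is resonant,
and they determined the essential spectrum. These are Corollaries 3.3 and
3.4 and Theorem 4.1 of \cite{ADE}.

Their proof, the only one for this model that we know of, starts from the
asymptotics of the instantaneous eigenvalues and eigenfunctions. In the
non-resonant case it continues with a superadiabatic regularization and
the KAM iteration of \cite{DS}. The later KAM theorem of \cite{DLSV}
requires less regularity, but keeps the iteration and the small parameter.

We prove all three results for every $g>0$ and every bounded $W$, with an
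exceptional set of measure zero in the non-resonant case. None of the
three stages just mentioned is needed. Two observations take their place.
First, a polynomially bounded solution of the eigenvalue equation is
exponentially small wherever its local energy lies deep in a gap, so the
line can be cut there. Second, the derivative of $H_S$ with respect to $F$
is the position. The eigenvalues of two separated pieces of the line
therefore move at different speeds, and for almost every $F$ they stay
apart. Hence no such solution can be large on both pieces. The abstract
Theorems 3.1 and 3.5 of \cite{ADE}, on the KAM method in general, are
neither used nor reproved.

Several ideas are borrowed. Playing two boxes against each other to make
a generalized eigenfunction decay is the last step of multiscale analysis
\cite{FMSS,DK}. Separated resonant sites and the motion of local
eigenvalues with the frequency are central in Craig and Wayne \cite{CW}.
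The closest work on Floquet operators is that of Wang. In \cite{W1} double
resonances are removed, after a multiscale induction, for a weakly
perturbed oscillator. In \cite{W2} the separation of the squares gives
uniformly localized eigenfunctions and bounded Sobolev norms for a small
potential of integer frequency on the circle. In the present model no
induction on scales is required, because the barriers exist for every
frequency. The passage from a smooth Floquet decomposition to bounded
energy is taken from \cite{ADE}; see also \cite{DSSV}. For resonant
frequencies we keep the compactness strategy of \cite{EV,ADE} and apply it
to the resolvent of $H_S$.

Section \ref{model} defines the model and proves the barrier estimate.
Section \ref{nonres} treats almost every frequency: pure point spectrum is
Corollary \ref{pp} and the energy bound is Corollary \ref{energy}.
Section \ref{res} treats resonant frequencies in Theorem \ref{resthm}.

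\section{The model and its matrix in the cosine basis}\label{model}

Throughout, $g,\omega>0$, and $W$ is real, measurable, bounded and $L$
periodic. A dilation turns $H_S$ into $(\pi/L)^2$ times the operator with
period $\pi$ and data $(L/\pi)^2\omega$, $(L/\pi)g$,
$(L/\pi)^2W(L\,\cdot/\pi)$. We therefore take $L=\pi$, except in the
statement of Theorem \ref{resthm}.

\medskip\noindent{\bf Notations.}
We write $T=2\pi/\omega$ and $\langle x\rangle=(1+x^2)^{1/2}$. The mean of
$W$ is $\overline W$. A function $u$ on $\bR$ is identified with its cells
$u_n(x)=u(n\pi+x)$, $0<x<\pi$, $n\in\bZ$, and
\[
a_n:=\sup_{0<x<\pi}|u_n(x)|,\qquad w(x):=W(x)+\omega x/\pi .
\]
The positive constants $C$ and $\kappa$ depend only on $\omega,g,W$; their
values need not be the same at each occurrence.

\medskip
Let $\cD$ be the space of functions with $u_n\in H^2(0,\pi)$ and
\begin{equation}\label{bc}
u_{n-1}'(\pi)=u_n'(0)=g\,\big(u_n(0)-u_{n-1}(\pi)\big)\qquad(n\in\bZ).
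\end{equation}
On $\cD$ put $(\tau u)_n=-u_n''+(w+\omega n)u_n$. Solving for $u_n''$ gives
\begin{equation}\label{ell}
a_n\le C\|u_n\|_{H^2}\le C\big(\langle n\rangle\|u_n\|+\|(\tau u)_n\|\big).
\end{equation}
The shift $(Su)_n=u_{n-1}$ satisfies $\tau S=S(\tau+\omega)$.

The operator $H_S$ is $\tau$ on $\{u\in\cD:\ u,\tau u\in L^2(\bR)\}$. It is
self-adjoint, being both the adjoint and the closure of its restriction to
functions of compact support.\footnote{For the closure, cut off at
$|x|\sim N$ by functions that are constant near $\pi\bZ$ and have first and
second derivatives $O(1/N)$. The error tends to zero because interpolation
in (\ref{ell}) gives
$\|u_n'\|\le C\langle n\rangle^{1/2}(\|u_n\|+\|(\tau u)_n\|)$.}
After a gauge transformation the ring Hamiltonian becomes the $T$ periodic
family $H(t)=-\partial_x^2+w$, acting on those $\psi\in H^2(0,\pi)$ for which
\[
e^{i\omega t}\psi'(\pi)=\psi'(0)=g\big(\psi(0)-e^{i\omega t}\psi(\pi)\big).
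\]
Its form depends smoothly on $t$ and has the fixed domain $H^1(0,\pi)$. It
therefore has a unique unitary propagator $U(t)$ with $U(0)=1$
\cite[Theorem II.27]{Si}.

Besides textbook spectral theory we use two general facts.

\medskip\noindent{\bf (A) Floquet theory} \cite{AN,Ho,Ya}.
The unitary Bloch transformation
$(U_Bu)(t)=T^{-1/2}\sum_ne^{in\omega t}u_n$ takes $H_S$ to the Floquet
Hamiltonian $K=-i\partial_t+H(t)$, with periodic conditions in $t$. If
$U(T)=e^{-iTG_0}$ with $0\le G_0\le\omega$, then $K$ is unitarily equivalent
to $\bigoplus_{l\in\bZ}(G_0+l\omega)$. Thus $H_S$, $K$ and $U(T)$ are pure
point if one of them is, and
$\sigma_{ess}(U(T))=\exp(-iT\sigma_{ess}(H_S))$.

\medskip\noindent{\bf (B) Generalized eigenfunctions} \cite{Be,PSW}.
Let $X$ be self-adjoint in $L^2(\bR)$, with
$\langle x\rangle^{-2}(X+i)^{-1}$ Hilbert--Schmidt. For every $E$ outside a
Borel set of zero spectral projection there is $u\ne0$ such that
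$\langle x\rangle^{-2}u\in L^2$ and $\langle u,(X-E)v\rangle=0$ for all
$v\in D(X)$ with $\langle x\rangle^2v,\ \langle x\rangle^2Xv\in L^2$.

\medskip
We expand each cell in the basis $e_0=\pi^{-1/2}$,
$e_m=(2/\pi)^{1/2}\cos mx$, and write $u_{nm}=\langle e_m,u_n\rangle$,
$m\ge0$. For $u_n\in H^1$ the series converges absolutely and uniformly,
and $a_n\le\sum_m|u_{nm}|$. For $u\in\cD$, two integrations by parts and
(\ref{bc}) give
\begin{equation}\label{matrix}
\begin{split}
(\tau u)_{nm}&=(m^2+\omega n)u_{nm}+(Bu)_{nm},\\
(Bu)_{nm}&:=\langle e_m,wu_n\rangle
+g\,e_m(0)\big(u_n(0)-u_{n-1}(\pi)\big)\\
&\qquad+g\,e_m(\pi)\big(u_n(\pi)-u_{n+1}(0)\big).
\end{split}
\end{equation}
In particular $|(Bu)_{nm}|\le b\max_{|n'-n|\le1}a_{n'}$, where
$b:=\pi\|w\|_\infty+4g$.

This bound has no decay in $m$, but the growth of the gaps makes up for it.
If $k^2$ is a square nearest to $z\in\bR$, then
$|m^2-z|\ge\frac12|m^2-k^2|\ge\frac12(m-k)^2$. Hence, uniformly in $z$,
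\begin{equation}\label{sum}
\sum_{m\ge0}\frac1{\max(r,|m^2-z|)}\le
s(r):=\sum_{j\in\bZ}\frac1{\max(r,j^2/2)}\longrightarrow0
\quad(r\to\infty).
\end{equation}
We fix $r$ such that $b\,s(r)\le e^{-1}$.

\begin{theorem}\label{barrier}
Let $u\in\cD$ solve $\tau u=Eu$ with $E\in\bR$, and put
$d_n:=\min_m|m^2+\omega n-E|$. Then for every $n$:
\begin{enumerate}
\item[(i)] $\displaystyle a_n\le\sum_{m:\,|m^2+\omega n-E|<r}|u_{nm}|
+e^{-1}\max_{|n'-n|\le1}a_{n'}$,
\item[(ii)] $\displaystyle a_n\le Ce^{-d_n/\omega}
\max_{|n'-n|\le d_n/\omega}a_{n'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{matrix}), $|m^2+\omega n-E|\,|u_{nm}|\le b\max_{|n'-n|\le1}a_{n'}$.
Use this in $a_n\le\sum_m|u_{nm}|$ for the terms with
$|m^2+\omega n-E|\ge r$. Then (\ref{sum}) gives (i).

Assertion (ii) is trivial if $d_n<r$. Otherwise let
$N=\lfloor(d_n-r)/\omega\rfloor$. For $|n'-n|\le N$ we have $d_{n'}\ge r$,
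so the sum in (i) is empty at $n'$. Applying (i) $N$ times gives
$a_n\le e^{-N}\max_{|n'-n|\le N}a_{n'}$.
\end{proof}

\section{Stability for almost every frequency}\label{nonres}

Both forms of stability will follow from one statement: all solutions of
moderate growth are localized, with the same constants.

\begin{theorem}\label{loc}
For every $g$ and $W$ there is a set $\Omega\subset(0,\infty)$ of full
Lebesgue measure with the following property. Let $\omega\in\Omega$ and
$E\in\bR$, and let $0\ne u\in\cD$ satisfy $\tau u=Eu$ and
$a_n=O(\langle n\rangle^3)$. Then $a_n$ attains its maximum at some
$c\in\bZ$, and
\begin{equation}\label{ule}
a_n\le Ce^{-\kappa\sqrt{|n-c|}}\,a_c\qquad(n\in\bZ),
\end{equation}
with $C,\kappa$ independent of $E$ and $u$.
\end{theorem}

The set $\Omega$ comes from a lemma. A \emph{box} is a finite interval
$\Lambda\subset\bZ$. Two boxes are \emph{separated} if some integer lies
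strictly between them. Let $H_\Lambda$ be $\tau$ on the cells
$n\in\Lambda$, with (\ref{bc}) at the inner junctions and Neumann conditions
at the two ends. It has discrete spectrum, and its form on
$\bigoplus_{n\in\Lambda}H^1(0,\pi)$ is
\[
\sum_{n\in\Lambda}\int_0^\pi\!\Big(|u_n'|^2+
\big(W+\omega(n+\tfrac x\pi)\big)|u_n|^2\Big)dx
+g\!\!\sum_{n-1,\,n\in\Lambda}\!\!|u_n(0)-u_{n-1}(\pi)|^2 .
\]

\begin{lemma}\label{sep}
For almost every $\omega>0$ the following holds for all sufficiently large
integers $R$. If $\Lambda,\Lambda'\subset[-R,R]$ are separated boxes and
$E\in[0,\omega]$, then
\[
\dist(E,\sigma(H_\Lambda))\ge R^{-9}\quad\text{or}\quad
\dist(E,\sigma(H_{\Lambda'}))\ge R^{-9}.
\]
\end{lemma}

\begin{proof}
It is enough to consider $\omega\in(0,\omega_+]$ for a fixed $\omega_+$. Let
$\lambda_j^\Lambda(\omega)$ be the eigenvalues of $H_\Lambda$ in increasing
order, with multiplicity. The operator $H_\Lambda+\|W\|_\infty+\omega_+R$
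dominates the direct sum of the Neumann Laplacians of its cells, of which
there are at most $2R+1$. So only the first $O(R^{3/2})$ eigenvalues can be
smaller than $\omega_++1$ for some $\omega$.

Suppose that $\Lambda$ lies to the right of $\Lambda'$. The coefficient of
$\omega$ in the form is at least $\min\Lambda$ on $\Lambda$, and at most
$\max\Lambda'+1\le\min\Lambda-1$ on $\Lambda'$. By the min-max principle, all
difference quotients of $\lambda_j^\Lambda-\lambda_{j'}^{\Lambda'}$ are at
least $1$. Hence the set
\[
\{\omega\in(0,\omega_+]:\
|\lambda_j^\Lambda(\omega)-\lambda_{j'}^{\Lambda'}(\omega)|<2R^{-9}\}
\]
has measure at most $4R^{-9}$. If the assertion fails at scale $R$, then
$\omega$ belongs to such a set for one of $O(R^4)$ pairs of boxes and
$O(R^3)$ pairs of indices. These frequencies have measure $O(R^{-2})$, and
the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
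Let $\Omega$ be the set given by the lemma. After a shift we may assume
$E\in[0,\omega]$. Put $M=\sup_na_n\langle n\rangle^{-3}$.

\smallskip\emph{Step 1: cutting in the gaps.}
Let $n_k=-\lfloor(k^2+k)/\omega\rfloor$. In this cell the local energy
$E-\omega n$ is about halfway between $k^2$ and $(k+1)^2$. We have
\[
d_n\ge k-2\omega\quad\text{if }|n-n_k|\le1,\qquad
d_n\ge\omega(n-1)\quad\text{if }n\ge1 .
\]
Since always $d_n\le\omega(|n|+1)$, Theorem \ref{barrier}(ii) gives
$a_n\le CM\langle n\rangle^3e^{-d_n/\omega}$. Therefore
\begin{equation}\label{cut}
a_n\le CMe^{-\kappa k}\qquad\text{if }|n-n_k|\le1\text{ or }|n-k|\le1 .
\end{equation}
For large $k$ the boxes
\[
\Lambda_k=\{n:\ n_k<n<k\},\qquad\Lambda_k'=\{n:\ n_{k+1}<n<n_k\}
\]
are nonempty, separated, and contained in $[-R,R]$ with $R=k^3$. By the
lemma one of them, call it $\Lambda$, satisfies
$\|(H_\Lambda-E)^{-1}\|\le R^9$.

Let $\alpha_-,\alpha_+$ be the values of $u'$ at the left and right ends of
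$\Lambda$. By (\ref{bc}) and (\ref{cut}), $|\alpha_\pm|\le CMe^{-\kappa k}$.
Fix a smooth $\eta$ with $\eta'(0)=1$ that vanishes on $[\pi/2,\pi]$. Restrict
$u$ to the cells of $\Lambda$, subtract $\alpha_-\eta(x)$ in the first cell,
and add $\alpha_+\eta(\pi-x)$ in the last. The result $v$ lies in
$D(H_\Lambda)$, and in the $L^2$ norm over these cells
\[
\|u-v\|+\|(H_\Lambda-E)v\|\le CR\,Me^{-\kappa k}.
\]
Thus $\|u_n\|\le CR^{10}Me^{-\kappa k}$ for $n\in\Lambda$. By (\ref{ell}) the
same bound, with $R^{11}$, holds for $a_n$. Decreasing $\kappa$ absorbs the
constants and the powers of $k$. We obtain $k_0\ge1$, independent of $E$ and
$u$, such that for all $k\ge k_0$
\begin{equation}\label{dich}
a_k,\ a_{n_k}\le Me^{-\kappa k},\qquad
\min\Big(\max_{n\in\Lambda_k}a_n,\ \max_{n\in\Lambda_k'}a_n\Big)
\le Me^{-\kappa k}.
\end{equation}

\smallskip\emph{Step 2: decay.}
The boxes $\Lambda_k$ increase to $\bZ$ and $u\ne0$. For large $k$ it must
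therefore be the maximum over $\Lambda_k'$ that is small in (\ref{dich}).
Hence $a_n\to0$ as $|n|\to\infty$. As $\Lambda_k'$ has $O(k)$ elements, we
also get $u\in L^2(\bR)$. This already suffices for Corollary \ref{pp}.

\smallskip\emph{Step 3: uniformity.}
Normalize $u$ by $a_c=\max_na_n=1$, so that $M\le1$. By (\ref{dich}), either
$c\in\Lambda_{k_0}$ or $c\in\Lambda_\ell'$ for some $\ell\ge k_0$. Whenever one
of the two boxes in (\ref{dich}) contains $c$, the maximum over the other
one is at most $e^{-\kappa k}$.

Suppose that $k\ge k_0$ and $c\in\Lambda_k$. Then $a_n\le e^{-\kappa k}$ on
$\Lambda_k'\cup\{n_k,k\}$. On this set $|n-c|\le Ck^2$, so (\ref{ule}) holds
there. If $c\in\Lambda_{k_0}$, this covers all $n$ outside the fixed box
$\Lambda_{k_0}$, and the proof is complete.

If $c\in\Lambda_\ell'$, the same argument applies to every $k>\ell$. In
addition $a_n\le e^{-\kappa\ell}$ on $\Lambda_\ell\cup\{n_\ell,\ell\}$, where
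$|n-c|\le C\ell^2$. Only $n\in\Lambda_\ell'$ remains. There
$z_n:=E-\omega n-(\ell+1)^2$ satisfies $|z_n|\le\ell+1$, and so
$d_n\ge|z_n|-1$. Theorem \ref{barrier}(i) at the maximum forces $d_c<r$.
Consequently $d_n\ge\omega|n-c|-r-2$, and Theorem \ref{barrier}(ii) gives
$a_n\le Ce^{-|n-c|}$.
\end{proof}

\begin{corollary}\label{pp}
For every $g>0$, every bounded $W$ and every $\omega\in\Omega$, each of
$H_S$, $K$ and $U(T)$ has an orthonormal basis of eigenvectors.
\end{corollary}

\begin{proof}
By (\ref{ell}), the map $f\mapsto((H_S+i)^{-1}f)_n$ from $L^2(\bR)$ to
$H^2(0,\pi)$ has norm at most $C\langle n\rangle$. The embedding of
$H^2(0,\pi)$ in $L^2(0,\pi)$ is Hilbert--Schmidt. Since
$\sum_n\langle n\rangle^{-2}<\infty$, so is
$\langle x\rangle^{-2}(H_S+i)^{-1}$.

Let $E$ and $u$ be as in (B). Test functions supported inside a cell show
that $u_n\in H^2$ and that $u$ solves the differential equation. Green's
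formula, with compactly supported $v\in\cD$, then gives (\ref{bc}). Since
$\|u_n\|=O(\langle n\rangle^2)$, (\ref{ell}) gives
$a_n=O(\langle n\rangle^3)$. By Theorem \ref{loc}, $u\in L^2$, so $E$ is an
eigenvalue. Thus the spectral measure of $H_S$ is carried by its countably
many eigenvalues. Fact (A) transfers the result to $K$ and $U(T)$.
\end{proof}

Point spectrum alone does not control the dynamics; the role of uniform
localization is discussed in \cite{DJLS}. Here the uniformity in
(\ref{ule}) lets us assemble the eigenfunctions into a smooth Floquet
decomposition.

\begin{corollary}\label{energy}
For $\omega\in\Omega$ the following hold.
\begin{enumerate}
\item[(1)] $U(t)=U_p(t)e^{-iGt}U_p(0)^{-1}$, where $U_p$ is unitary, $T$
periodic and $C^\infty$ in operator norm. The self-adjoint operator $G$
commutes with $H(0)$, and $G-H(0)$ is bounded.
\item[(2)] For all $\psi$ in the form domain $H^1(0,\pi)$ and all $t\in\bR$,
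\[
|\langle U(t)\psi,H(t)U(t)\psi\rangle-\langle\psi,H(0)\psi\rangle|
\le C\|\psi\|^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Choose an orthonormal eigenbasis of the spectral subspace of $H_S$ for
$[0,\omega)$, and shift each element so that its maximum lies in the cell
$0$. This gives eigenfunctions $\phi^j$, $j\in J$, with eigenvalues
$\epsilon_j$, such that $\{S^l\phi^j\}_{l\in\bZ,\,j\in J}$ is an orthonormal
basis of $L^2(\bR)$.

For $u=\phi^j$, Theorem \ref{barrier}(i) reads
\[
(1-e^{-1})\,a_0\le\sum_{|m^2-\epsilon_j|<r}|\phi^j_{0m}|.
\]
The sum has at most $2r+1$ terms, so $a_0\le C$. On the other hand,
(\ref{ule}) and $\|\phi^j\|=1$ give $a_0\ge1/C$. Hence there is $m_j$ with
$|m_j^2-\epsilon_j|<r$ and $|\phi^j_{0m_j}|\ge1/C$. By Bessel's inequality
$\sum_j|\phi^j_{0m}|^2\le1$, each $m$ occurs as $m_j$ at most $C$ times. With
(\ref{sum}) this yields
\begin{equation}\label{count}
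\sup_j\sum_{j'}\frac1{1+|\epsilon_j-\epsilon_{j'}|}\le C.
\end{equation}

Green's formula on the cell $n$ expresses
$(\epsilon_j-\epsilon_{j'})\langle\phi^j_n,\phi^{j'}_n\rangle$ through the
values and derivatives of the two functions at its ends. By (\ref{bc}) those
derivatives are bounded by values. So (\ref{ule}) and $a_0\le C$ give
\[
|\langle\phi^j_n,\phi^{j'}_n\rangle|\le
\frac{Ce^{-2\kappa\sqrt{|n|}}}{1+|\epsilon_j-\epsilon_{j'}|}.
\]
Let $\{\delta_j\}$ be the standard basis of $l^2(J)$ and put
$A_n\delta_j=\phi^j_n$. The last estimate bounds the entries of $A_n^*A_n$.
By (\ref{count}) and Schur's test, $\|A_n\|\le Ce^{-\kappa\sqrt{|n|}}$. Thus
\[
U_p(t):=\sum_ne^{in\omega t}A_n:\ l^2(J)\to L^2(0,\pi)
\]
is periodic and $C^\infty$ in norm. Multiplication by $U_p(t)$ maps the
orthonormal basis $\{T^{-1/2}e^{il\omega t}\delta_j\}$ of
$L^2((0,T);l^2(J))$ onto the orthonormal basis $\{U_BS^l\phi^j\}$. Hence
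$U_p(t)$ is unitary for almost every $t$, and by continuity for every $t$.

By (\ref{ell}), the series for $\Phi_j(t):=U_p(t)\delta_j$ converges in
$H^2(0,\pi)$ together with its time derivatives. From (\ref{bc}) and
$\tau\phi^j=\epsilon_j\phi^j$ we get $\Phi_j(t)\in D(H(t))$ and
$(-i\partial_t+H(t))\Phi_j=\epsilon_j\Phi_j$. With $G:=\diag(\epsilon_j)$ this
proves the formula for $U(t)$. It also proves
\begin{equation}\label{conj}
H(t)=U_p(t)\,G\,U_p(t)^{-1}+i\,\dot U_p(t)U_p(t)^{-1}
\end{equation}
on the span of the $\Phi_j(t)$. The last term is symmetric and bounded
uniformly in $t$. So the right side is self-adjoint with this span as a
core, and (\ref{conj}) holds with equality of domains.

By (\ref{conj}) and the min-max principle, the $\epsilon_j$ in increasing
order differ from the eigenvalues of $H(0)$ by at most $\|\dot U_p(0)\|$.
Identify $l^2(J)$ with $L^2(0,\pi)$ by sending the $\delta_j$, in this order,
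to an orthonormal eigenbasis of $H(0)$. This completes (1).

Finally let $\xi=U_p(0)^{-1}\psi$, which lies in the form domain of $G$. By
(\ref{conj}), the energy at any time differs from the constant
$\langle\xi,G\xi\rangle$ by at most $\sup_t\|\dot U_p(t)\|\,\|\psi\|^2$. This
gives (2).
\end{proof}

\section{Stability at resonance}\label{res}

This section is independent of Section \ref{nonres}. We compare the matrix
(\ref{matrix}) with a solvable one. Let $K_0=\diag(m^2+\omega n)$. The entries
$B_{nm,n'm'}$ of $B$ are bounded by $b$ and vanish for $|n-n'|>1$. Put
$\gamma=\omega/2+\overline W+4g/\pi$ and
\[
(B^\infty u)_{nm}:=\gamma\,u_{nm}-\frac{2g}\pi(-1)^m(u_{n-1,m}+u_{n+1,m}).
\]
The entries of $B^\infty$ are also bounded by $b$. By (\ref{matrix}) and the
Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\sup_{n,n'}|(B-B^\infty)_{nm,n'm}|\longrightarrow0\qquad(m\to\infty).
\end{equation}
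For fixed $m$, Fourier series in $n$ turn $K_\infty:=K_0+B^\infty$ into
\[
-i\omega\partial_\theta+m^2+\gamma-\frac{4g}\pi(-1)^m\cos\theta
\qquad\text{on }L^2(\bR/2\pi\bZ).
\]
As in \cite{ADE}, a periodic gauge transformation removes the cosine. So
$K_\infty$ has an eigenbasis indexed by $l\in\bZ$ and $m\ge0$, with
eigenvalues $m^2+\gamma+l\omega$.

\begin{theorem}\label{resthm}
Let $g>0$, let $W$ be bounded, and let
$\omega\in(\pi/L)^2\bQ$.\footnote{The factor is printed as $(L/\pi)^2$ in
\cite{ADE}. The proof there uses that the set in (i) is discrete, which
is the condition stated here.} Then
\begin{enumerate}
\item[(i)] $\sigma_{ess}(U(T))=\Big\{\exp\Big(-iT\big((\frac{\pi m}L)^2
+\frac\omega2+\overline W+\frac{4g}L\big)\Big):\ m=0,1,2,\dots\Big\}$,
\item[(ii)] each of $H_S$, $K$ and $U(T)$ has an orthonormal basis of
eigenvectors.
\end{enumerate}
\end{theorem}

\begin{proof}
Again $L=\pi$. We show that the resolvents of $H_S$ and $K_\infty$ differ by
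a compact operator. Choose $y>0$ with $3b\,s(y)<1$, and put
\[
p_{nm}=|m^2+\omega n-iy|^{-1},\qquad Q=\diag(p_{nm}^{1/2}),\qquad
\Theta=(K_0-iy)Q^2 .
\]
Then $\Theta$ is unitary, and $\sum_mp_{nm}\le s(y)$ by (\ref{sum}). The
matrix $QBQ$ is block tridiagonal in $n$, and each block has
Hilbert--Schmidt norm at most $b\,s(y)$. Hence $\|QBQ\|<1$. We claim that
\begin{equation}\label{resolvent}
(H_S-iy)^{-1}=Q(\Theta+QBQ)^{-1}Q .
\end{equation}
Let $u$ be the right side applied to $f\in L^2$. Since $u$ is in the range
of $Q$, we have $u\in L^2$ and $u_n\in H^1$. Moreover
$(m^2+\omega n-iy)u_{nm}+(Bu)_{nm}=f_{nm}$. The cosines span a dense subspace
of $H^1(0,\pi)$, so this is the weak form of $(\tau-iy)u=f$ with the
conditions (\ref{bc}). Thus $u\in D(H_S)$, which proves (\ref{resolvent}).

The same formula holds for $K_\infty$ with $B^\infty$ in place of $B$. It
therefore suffices to show that $Q(B-B^\infty)Q$ is compact. Its blocks are
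Hilbert--Schmidt, and we check that they tend to zero as $|n|\to\infty$. Let
$k^2$ be a square nearest to $-\omega n$. For $|n'-n|\le1$ we have
$p_{n'm}\le Cp_{nm}$. So the squared Hilbert--Schmidt norm of the block
$(n,n')$ is at most
\[
C\sum_{m\ne k}p_{nm}+C\,p_{nk}^2\,|(B-B^\infty)_{nk,n'k}|^2 .
\]
The first term tends to zero by (\ref{sum}), because
$\min_{m\ne k}|m^2+\omega n|\to\infty$. The second tends to zero by
(\ref{RL}) as $n\to-\infty$, and because $p_{nk}\to0$ as $n\to+\infty$.

Weyl's theorem now gives $\sigma_{ess}(H_S)=\sigma_{ess}(K_\infty)$. Write
$\omega=\mu/\nu$ with positive integers $\mu,\nu$. The eigenvalues of
$K_\infty$ lie in the discrete set $\gamma+\nu^{-1}\bZ$. Each has infinite
multiplicity, since $(m+\mu)^2-m^2\in\omega\bZ$. Therefore
\[
\sigma_{ess}(H_S)=\{m^2+\gamma+l\omega:\ m\ge0,\ l\in\bZ\}.
\]
In particular $\sigma(H_S)$ is countable, so $H_S$ is pure point. Both
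assertions follow from (A).
\end{proof}

\end{document}
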